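# The Kantorovich monad by rounding and telescoping

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fritz and Perrone proved that the Kantorovich monad on complete metric spaces is the colimit of the spaces of finite samples, both as a functor and as a monad, and that its algebras are the closed convex subsets of Banach spaces. We give a short elementary proof of all three statements, without boundedness or separability assumptions. The colimit comes from rounding down the entries of a coupling. The Banach space comes from a telescoping inequality. We also prove the completeness and embedding theorems that the original proof quotes. We use no duality theorem, no Birkhoff–von Neumann theorem, no Stone embedding theorem, and no general theory of colimits or Kan extensions.

## 1. The theorem

A map is *short* if it is 1-Lipschitz. Let $\mathsf{CMet}$ be the category of complete metric spaces and short maps. For $X\in\mathsf{CMet}$, let $PX$ be the set of Radon probability measures $p$ on $X$ with $\int d(o,x)\,dp(x)<\infty$ for some, hence every, $o\in X$. Put
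$$W(p,q)=\inf_\gamma\int d(x,y)\,d\gamma(x,y),$$
where $\gamma$ ranges over the couplings of $p$ and $q$. The integral is the *cost* of $\gamma$. For short $f$, let $Pf$ be pushforward along $f$.

**Samples.** For a nonempty finite set $S$, give $X^S$ the metric $d(x,y)=|S|^{-1}\sum_s d(x_s,y_s)$. The *empirical measure* of $x\in X^S$ is
$$\iota x=|S|^{-1}\sum_s\delta_{x_s}.$$
Let $\mathsf{FinUnif}$ be the category of nonempty finite sets and maps whose fibres all have the same size. Such a map $S\to T$ induces a distance-preserving map $X^T\to X^S$ by precomposition. The identifications $X=X^1$ and
$$\mathrm{flat}:(X^S)^T\to X^{S\times T}$$
make $S\mapsto(-)^S$ a *graded monad*, that is, a lax monoidal functor $\mathsf{FinUnif}^{\mathrm{op}}\to[\mathsf{CMet},\mathsf{CMet}]$.

Let $X_n$ be the space of unordered samples of size $n$, with $d([x],[y])=\min_\sigma d(x,y\circ\sigma)$ over permutations $\sigma$. Given a lift to $X^n$ of one point, any other point has a lift at exactly the quotient distance. The same holds for $(X^m)^n\to(X_m)_n$.

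Hence $X_n$ is complete, by lifting sequences with summable steps. Also, a short map that descends along one of these surjections descends to a short map. So repetition and flattening descend, together with their identities. They make $n\mapsto(-)_n$ a graded monad on the poset $\mathsf D$ of positive integers, with arrows $m\to mn$ and multiplication as tensor product.

**Convex spaces.** A *convex space* is a set with operations $c_\lambda$, $\lambda\in[0,1]$, modelled on $\lambda x+(1-\lambda)y$. They satisfy
$$c_1(x,y)=x,\qquad c_\lambda(x,x)=x,\qquad c_\lambda(x,y)=c_{1-\lambda}(y,x),$$
$$c_\lambda(c_\mu(x,y),z)=c_{\lambda\mu}(x,c_\nu(y,z)),\qquad \nu=\tfrac{\lambda(1-\mu)}{1-\lambda\mu},\quad\lambda\mu<1.$$
A map is *affine* if it preserves these operations.

**Theorem** (Fritz–Perrone [FP]).

**A. Colimit.** *The space $(PX,W)$ is a complete metric space. The maps $\iota$ exhibit it as the colimit in $\mathsf{CMet}$ of each of the diagrams $(X^S)_S$ and $(X_n)_n$. Likewise, $P$ is the colimit of each diagram of endofunctors.*

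**B. Monad.** *There is a unique monad structure $(\delta,E)$ on $P$ making $\iota$ monoidal, for either diagram. Its unit is the Dirac map, and $\int f\,d(E\mu)=\iint f\,dp\,d\mu(p)$ for Lipschitz $f:X\to\mathbb R$. In the 2-category of monoidal categories and lax monoidal functors, this monad is the left Kan extension of either graded monad along the functor to $\mathsf 1$. Moreover, the unordered graded monad is the left Kan extension of the ordered one along the cardinality functor $\mathsf{FinUnif}^{\mathrm{op}}\to\mathsf D$.*

**C. Algebras.** *The following structures on $A\in\mathsf{CMet}$ correspond bijectively and have the same structure-preserving short maps:*

- *(a) a $P$-algebra $e:PA\to A$;*
- *(b) a cocone $e^S:A^S\to A$ with $e^1=\mathrm{id}$ and $e^{S\times T}\circ\mathrm{flat}=e^T\circ(e^S)^T$;*
- *(c) a cocone $e_n:A_n\to A$ with $e_1=\mathrm{id}$ and $e_{mn}\circ\mathrm{flat}=e_n\circ(e_m)_n$;*
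- *(d) a convex space structure satisfying*
$$d(c_\lambda(x,z),c_\lambda(y,z))\le\lambda\, d(x,y).\tag{$*$}$$

*The resulting category is equivalent to the category of closed convex subsets of real Banach spaces and short affine maps.*

Universal properties of endofunctors are read as existence and uniqueness statements about natural transformations, so size plays no role.

## 2. Previous proofs and what is new

Van Breugel [vB] constructed the monad for compact and for 1-bounded complete spaces. Lawson and Lim [LL] extended contractive symmetric means that are invariant under repetition to maps $PX\to X$, a special case of A (see also [L, §6]). The full theorem is from [FP]. Mardare, Panangaden and Plotkin [MPP] describe $PX$, and its higher-order analogues, as free complete algebras. They start from the completeness and density theorems for Polish spaces.

The contribution here is the proof. It differs from the simplest proofs I know in three places.

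1. **Rounding replaces Birkhoff–von Neumann.** The proof in [FP] shows that each $X_n\to PX$ is an isometric embedding, using the Birkhoff–von Neumann theorem, Kantorovich duality and Lipschitz extension. It quotes completeness. But a colimit lets us enlarge the sample, so an error $O(1/N)$ is harmless. Rounding down achieves this error (Lemma 2), and the same lemma yields completeness.

2. **The monad needs no preservation of colimits.** In [FP], the multiplication is built from a colimit presentation of $PPX$, using sifted colimits and cocontinuity of the tensor product. The Kan property then comes from a general criterion; another such criterion is in [FP2]. We obtain the freeness property emphasized in [MPP] directly from A. The monad laws are then checked on Dirac measures, and the Kan property is one computation on a dense set.

3. **Telescoping replaces the embedding machinery.** Part C rests on an embedding theorem of Capraro and Fritz [CF]. They prove algebraic cancellation, apply Stone's embedding theorem, prove translation invariance by a parallelogram argument, and extend the metric to a norm. Thuan's independent proof [T] uses iterated parallelograms and the embedding theorems of Świrszcz and Rådström. In Lemma 5, one telescoping inequality lets us write down the norm directly.

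Several devices are borrowed. Lemma 1 is classical, and its triangle inequality follows the discretization idea of Clément and Desch [CD]. Proving completeness by realizing a sequence on one probability space is standard [AGS, §7.1]. Checking identities on jointly dense samples is used in [FP]. The cone over a convex space is classical [Fl]. Cancellation by telescoping and norms on formal differences go back to Rådström's work on convex sets [R].

Besides basic integration theory, we quote one fact: *a Borel probability measure on a complete metric space is Radon if and only if it is concentrated on a closed separable subset* (Ulam; see [B, Theorems 1.1 and 1.3]). Countably many such measures therefore live on one closed separable set $Z$, and their couplings live on $Z\times Z$. There the Borel and product $\sigma$-algebras agree, so nonseparability causes no measurability problems.

## 3. The colimit

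Call a convex subset of a real vector space a *mixing space* if it carries a metric such that
$$d\Big(\sum t_ia_i,\sum t_ib_i\Big)\le\sum t_i\,d(a_i,b_i)\tag{1}$$
for all finite convex combinations. Convex subsets of normed spaces are examples. In a mixing space,
$$d\Big(\sum t_ia_i,\sum s_ia_i\Big)\le\sum|t_i-s_i|\,d(a_i,a_1).\tag{2}$$
Indeed, use (1) to compare both points with the combination that keeps weight $\min(t_i,s_i)$ on each $a_i$ and moves the rest to $a_1$. By (1) and (2), convex combinations are jointly continuous in their points and weights.

Integrating $f(x)-f(y)$ against couplings gives, for short $f:X\to\mathbb R$,
$$\Big|\int f\,dp-\int f\,dq\Big|\le W(p,q).\tag{3}$$

**Lemma 1.** *The function $W$ is a metric, $PX$ is a mixing space, and the empirical measures are dense in it.*

*Proof.* Given $q\in PX$ and $\varepsilon>0$, there is a finite-valued Borel map $\tau:X\to X$ with $\int d(y,\tau y)\,dq<\varepsilon$. To find it, take $z_1,z_2,\dots$ dense in a set carrying $q$, and send $y$ to the first nearest point among $z_1,\dots,z_k$. The error is at most $d(y,z_1)$ and tends to zero almost everywhere as $k\to\infty$, so dominated convergence applies.

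Let $\gamma$ couple $p,q$, and let $\gamma'$ couple $q,r$. Summing over the fibres $B$ of $\tau$ with $q(B)>0$, form the probability measure
$$\sum_B q(B)^{-1}\,\gamma|_{X\times B}\otimes\gamma'|_{B\times X}$$
on quadruples $(x,y,y',z)$. Under it, $(x,y)$ has law $\gamma$, $(y',z)$ has law $\gamma'$, and $\tau y=\tau y'$ almost surely. Hence
$$W(p,r)\le\mathbb E\,d(x,z)\le\operatorname{cost}\gamma+2\varepsilon+\operatorname{cost}\gamma'.$$
This proves the triangle inequality.

Clearly $W$ is finite, symmetric and zero on the diagonal. If $W(p,q)=0$, then by (3) the measures give equal integrals to $\min(1,k\,d(\cdot,X\setminus U))$ for every proper open set $U$. Letting $k\to\infty$ gives $p(U)=q(U)$, so $p=q$.

Taking convex combinations of couplings proves (1). Finally, the coupling $(\mathrm{id},\tau)_*q$ shows that $W(q,\tau_*q)<\varepsilon$. By (2), the finitely supported measure $\tau_*q$ can be approximated by measures with rational weights, and these are empirical. ∎

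Since $W(\delta_x,\delta_y)=d(x,y)$, inequality (1) shows that $\iota$ is short. The map $Pf$ is affine, and it is short because couplings can be pushed forward. The maps $\iota$ are natural in $X$ and form a cocone on either diagram.

**Lemma 2 (rounding).** *Let $p,q$ be probability measures on a finite set $F\subseteq X$. Let $N\ge1$ be an integer such that $Np$ and $Nq$ are integer-valued. Then there are $x,y\in X^N$ with $\iota x=p$, $\iota y=q$ and*
$$d(x,y)\le W(p,q)+\frac{|F|^2\operatorname{diam}F}{N}.$$

*Proof.* The couplings form a compact set of $F\times F$ matrices. Choose one, $\gamma$, of least cost. Make a two-column list containing each row $(a,b)$ exactly $\lfloor N\gamma(a,b)\rfloor$ times. It has $N-r$ rows, where $0\le r\le|F|^2$.

Each $a$ occurs at most $Np(a)$ times in the first column, and each $b$ at most $Nq(b)$ times in the second. In each column the deficits are integers with sum $r$. Append the missing entries in any order, and call the completed columns $x$ and $y$. The original rows contribute at most $W(p,q)$ to $d(x,y)$. The new rows contribute at most $r\operatorname{diam}F/N$. ∎

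**Lemma 3.** *The space $PX$ is complete.*

*Proof.* By density and passage to a subsequence, it suffices to find a limit for empirical measures $p_k$ with $\sum_kW(p_k,p_{k+1})<\infty$.

View a sample of size $n$ as a step function on $n$ equal subintervals of $[0,1)$. We construct such functions $f_k$, with laws $p_k$, satisfying
$$\int_0^1d(f_k,f_{k+1})\le W(p_k,p_{k+1})+2^{-k}.$$
Start with any sample for $p_1$. Given $f_k$, apply Lemma 2 to $p_k,p_{k+1}$, with $N$ a suitable large multiple of the sample size of $f_k$. Permute the rows so that the first column represents $f_k$. Let $f_{k+1}$ be the second column.

The function $\sum_kd(f_k,f_{k+1})$ is integrable. Since $X$ is complete, $f_k$ converges almost everywhere to a Borel function $f$ with separable range, and
$$\int d(f_k,f)\le\sum_{j\ge k}\int d(f_j,f_{j+1})\longrightarrow0.$$
So the law $p$ of $f$ lies in $PX$, and the law of $(f_k,f)$ is a coupling showing that $W(p_k,p)\to0$. ∎

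**Proof of A.** Let $g^S:X^S\to Y$ be a cocone in $\mathsf{CMet}$. Suppose that $x\in X^S$ and $y\in X^T$ have the same empirical measure. Their repetitions indexed by $S\times T$ differ by a permutation, so $g^S(x)=g^T(y)$. We may therefore define
$$g(\iota x)=g^S(x).$$
For empirical $p,q$, take $x,y$ from Lemma 2. Then
$$d(gp,gq)=d(g^Nx,g^Ny)\le d(x,y)\le W(p,q)+O(1/N).$$
Letting $N\to\infty$ through common denominators shows that $g$ is short. By density and completeness of $Y$, it extends uniquely to a short map $PX\to Y$. This is the universal property.

For a cocone on $(X_n)_n$, precompose with the surjections $X^S\to X_{|S|}$ and apply what we have just proved. For a cocone of endofunctors with vertex $G$, the resulting maps $PX\to GX$ are natural in $X$, because each naturality square commutes on empirical measures. ∎

## 4. The monad

**Lemma 4 (freeness).** *Let $A$ be a complete mixing space and let $k:X\to A$ be short. There is exactly one short affine map $k^\sharp:PX\to A$ with $k^\sharp(\delta_x)=k(x)$.*

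*Proof.* By (1), the maps $x\mapsto|S|^{-1}\sum_sk(x_s)$ are short, and they form a cocone. Let $k^\sharp$ be the map given by A. The identity
$$k^\sharp(\lambda p+(1-\lambda)q)=\lambda k^\sharp p+(1-\lambda)k^\sharp q$$
holds by construction for empirical $p,q$ and rational $\lambda$. By continuity it always holds. Any short affine map with the prescribed values agrees with $k^\sharp$ on empirical measures, hence everywhere. ∎

**Proof of B.** Define $E_X=(\mathrm{id}_{PX})^\sharp:PPX\to PX$. Then $E_X\circ\delta_{PX}=\mathrm{id}$, which is one unit law. In each row below, both maps are short and affine and agree on Dirac measures. They are therefore equal by Lemma 4.

| Identity | First map | Second map | Common action |
|---|---|---|---|
| Naturality | $E_Y\circ PPf$ | $Pf\circ E_X$ | $\delta_p\mapsto Pf(p)$ |
| Other unit law | $E_X\circ P\delta_X$ | $\mathrm{id}$ | $\delta_x\mapsto\delta_x$ |
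| Associativity | $E_X\circ PE_X$ | $E_X\circ E_{PX}$ | $\delta_\mu\mapsto E_X\mu$ |

Thus $(P,\delta,E)$ is a monad.

For short $f:X\to\mathbb R$, the map $\hat f(p)=\int f\,dp$ is affine, and short by (3). So $\mu\mapsto\hat f(E\mu)$ and $\mu\mapsto\int\hat f\,d\mu$ are short affine maps agreeing on Dirac measures. They are equal, and scaling gives the integration formula for all Lipschitz $f$.

Next, put
$$\iota^{(2)}=\iota_{PX}\circ(\iota_X)^T:(X^S)^T\to PPX.$$
*The images of these maps have dense union.* Indeed, approximate $\mu\in PPX$ by $\frac1n\sum_j\delta_{p_j}$. Then use (1) to replace each $p_j$ by a nearby empirical measure, and repeat the samples until they have a common size.

Since $E$ is affine,
$$E\circ\iota^{(2)}=\iota\circ\mathrm{flat}.\tag{4}$$
Together with $\delta=\iota$ on $X^1$, this says exactly that $\iota$ is monoidal. By density, these equations determine $\delta$ and $E$.

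For the Kan property, let $(M,\eta,m)$ be a monad, and let $\chi$ be a monoidal transformation from the ordered graded monad to $M$. Thus $\chi^S_X:X^S\to MX$ is a cocone, natural in $X$, with
$$\chi^1=\eta,\qquad\chi^{S\times T}_X\circ\mathrm{flat}=m_X\circ\chi^T_{MX}\circ(\chi^S_X)^T.$$
By A, there is a unique natural transformation $u:P\Rightarrow M$ with $u\iota=\chi$. We must show that $u$ is a monad morphism. We have $u\delta=\eta$. By (4) and naturality of $\iota$,
$$u_XE_X\iota^{(2)}=\chi^{S\times T}_X\circ\mathrm{flat}=m_X\,\chi^T_{MX}\,(\chi^S_X)^T=m_X\,u_{MX}\,(Pu_X)\,\iota^{(2)}.$$
Density gives $u_XE_X=m_Xu_{MX}Pu_X$, as required. The same arguments apply with $(X_m)_n$ in place of $(X^S)^T$.

Finally, let $K$ be a $\mathsf D$-graded monad and let $\chi^S:X^S\to K_{|S|}X$ be a monoidal transformation. The cardinality functor sends permutations to identities, so $\chi$ descends uniquely to short maps $X_n\to K_nX$. Every arrow of $\mathsf D$ comes from $\mathsf{FinUnif}^{\mathrm{op}}$. Thus the naturality and monoidality equations for the descended maps hold after precomposition with the surjections $X^n\to X_n$ and $(X^m)^n\to(X_m)_n$. They therefore hold. ∎

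## 5. The algebras

**Lemma 5.** *A convex space $A$ with a metric satisfying $(*)$ embeds affinely and isometrically in a Banach space.*

*Proof.* We may assume $A\ne\emptyset$. Write elements of $(0,\infty)\times A$ as weighted points $tx$, of *mass* $t$. Define
$$sx+ty=(s+t)\,c_{s/(s+t)}(x,y),\qquad r(tx)=(rt)x.$$
The convex space axioms say that addition is commutative and associative and that $sx+tx=(s+t)x$. Scaling is additive by definition.

On points of equal mass, define the metric $D(tx,ty)=t\,d(x,y)$. Then $(*)$ says that adding a common summand does not increase $D$. We claim that in fact
$$D(a+w,b+w)=D(a,b).\tag{5}$$

Pass from $na+w$ to $nb+w$ by replacing one copy of $a$ at a time. Each step changes $a+w$ into $b+w$ and leaves the other summands fixed, so it has length at most $D(a+w,b+w)$. Adding the $n$ steps and dividing by $n$ gives
$$D\big(a+\tfrac1nw,\;b+\tfrac1nw\big)\le D(a+w,b+w).$$
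The left side tends to $D(a,b)$ as $n\to\infty$, because $(*)$, symmetry and idempotency give $d(c_\lambda(x,z),x)\le(1-\lambda)d(z,x)$. This proves (5).

For a nonzero finitely supported function $\alpha:A\to[0,\infty)$, let $[\alpha]$ be the weighted point $\sum_{\alpha(x)>0}\alpha(x)x$. This assignment is additive and positively homogeneous. Write $D(\alpha,\beta)$ for $D([\alpha],[\beta])$.

Let $V$ be the vector space of finitely supported real functions on $A$ with sum zero. Each element is a difference $\alpha-\beta$ of functions as above with equal mass. Set
$$\|\alpha-\beta\|=D(\alpha,\beta).$$
This is well defined: if $\alpha+\beta'=\alpha'+\beta$, then (5) gives
$$D(\alpha,\beta)=D(\alpha+\beta',\beta+\beta')=D(\alpha'+\beta,\beta'+\beta)=D(\alpha',\beta').$$
It is a seminorm, since $D$ is symmetric and positively homogeneous, and passing through $\beta+\alpha'$ gives
$$D(\alpha+\alpha',\beta+\beta')\le D(\alpha,\beta)+D(\alpha',\beta').$$

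Divide $V$ by the vectors of seminorm zero and complete. Fix $o\in A$, and let $j(x)$ be the class of $\delta_x-\delta_o$. Then $\|jx-jy\|=d(x,y)$. For $z=c_\lambda(x,y)$ we have $[\delta_z]=[\lambda\delta_x+(1-\lambda)\delta_y]$, so $\|jz-\lambda jx-(1-\lambda)jy\|=0$. Thus $j$ is affine. ∎

**Proof of C.** By A, cocones $(e^S)$ correspond to short maps $e:PA\to A$ through $e^S=e\iota$. Under this correspondence,
$$e\delta=e^1,\qquad eE\iota^{(2)}=e^{S\times T}\circ\mathrm{flat},\qquad e(Pe)\iota^{(2)}=e^T\circ(e^S)^T.$$
By density, the algebra laws $e\delta=\mathrm{id}$ and $eE=e\,Pe$ are equivalent to the equations in (b). Likewise, the morphism condition $fe=e'Pf$ can be tested on samples. This identifies (a) with (b), and the same argument identifies (a) with (c).

Given an algebra $e$, define
$$c_\lambda(x,y)=e(\lambda\delta_x+(1-\lambda)\delta_y).$$
Applying $eE=e\,Pe$ to $\lambda\delta_p+(1-\lambda)\delta_q$ gives
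$$e(\lambda p+(1-\lambda)q)=c_\lambda(ep,eq).\tag{6}$$
Since $e$ is surjective, the convex space identities pass from $PA$ to $A$. Inequality $(*)$ follows from (1) and shortness of $e$.

Conversely, suppose (d) is given. By Lemma 5, regard $A$ as a convex subset of a Banach space. It is closed because it is complete. Put $e=(\mathrm{id}_A)^\sharp$. Then $e\delta=\mathrm{id}$, and the short affine maps $eE$ and $e\,Pe$ both send $\delta_p$ to $e(p)$. So $e$ is an algebra. Being affine, it induces the given operations. By (6) and Lemma 4, it is the only algebra that does so.

An algebra morphism is affine, as one sees on two-point measures. If $f$ is short and affine, then $fe$ and $e'Pf$ are short and affine and agree on Dirac measures, so $f$ is an algebra morphism. This identifies (a) with (d).

Finally, the functor from closed convex subsets of Banach spaces to structures (d) is fully faithful by definition. It is essentially surjective by Lemma 5. ∎

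**Remark.** Kantorovich duality, an input to the original proof, is now a consequence. Embed $PX$ by a map $j$ as in Lemma 5. Given $p,q$, the Hahn–Banach theorem provides a functional $\varphi$ of norm at most one with $\varphi(jp-jq)=W(p,q)$. The function $f(x)=\varphi(j\delta_x)$ is short, and $\varphi j=\hat f$ by Lemma 4. So $f$ attains equality in (3).
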